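\documentclass[leqno]{amsart}
\newcommand{\pmt}[1]{{\begin{pmatrix} #1 \end{pmatrix}}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Flat fronts with bounded hyperbolic Gauss maps]{%
An elementary construction of flat fronts\\
with bounded hyperbolic Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A35; Secondary 53D10, 30B10}

\begin{document}
\begin{abstract}
Mart\'\i{}n, Umehara and Yamada proved that the two hyperbolic Gauss
maps of a weakly complete flat front in hyperbolic $3$-space can be
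confined to any open disk of the ideal boundary. We give a short proof
in which the front is written down in terms of two explicit power
series. It does not rely on the existence of complete bounded
holomorphic curves. Its analytic ingredients are the maximum principle
and a comparison with geometric series.
\end{abstract}
\maketitle

\section{Introduction}
Horospheres and hyperbolic cylinders exhaust the complete flat
immersions into hyperbolic $3$-space $H^3$. A much larger class is
formed by the \emph{flat fronts}, which may have singular points
provided that nearby parallel surfaces are regular there. By the work
of G\'alvez, Mart\'\i{}nez and Mil\'an \cite{GMM} and of Kokubu,
Umehara and Yamada \cite{KUY2}, they are described by holomorphic
data. A holomorphic map
\begin{equation}\label{eq:entries}
  \L=\pmt{A & B\\ C & D}\colon \D\longrightarrow\SL(2,\C)
\end{equation}
of the unit disk $\D\subset\C$ is \emph{Legendrian} if
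$A\,dD-C\,dB=0$, and each Legendrian immersion projects to a flat
front. The two endpoints of the normal geodesics of the front define
its \emph{hyperbolic Gauss maps} $G_+$ and $G_-$, with values in
$\partial H^3=\C\cup\{\infty\}$. The front is \emph{weakly complete}
if $\L$ is complete for the left-invariant Hermitian metric of
$\SL(2,\C)$ (cf.\ \cite{KRUY}).

Mart\'\i{}n, Umehara and Yamada \cite{MUY} discovered that such a
front can have $G_+$ and $G_-$ both bounded. They take a complete
bounded null curve in $\C^3$, supplied by Alarc\'on and L\'opez
\cite{AL}, project it to $\C^2$, and lift the projection to
$\SL(2,\C)$. Only the projection matters in their argument, so one may
start instead from the complete bounded disk in $\C^2$ of Jones
\cite{J}. This is the shortest earlier route that we know, and it
rests on the $H^1$--BMO duality theorem (cf.\ \cite[\S1]{A}). The
result also follows from the complete relatively compact Legendrian
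curves of Alarc\'on, Forstneri\v c and L\'opez
\cite[Corollary 1.3]{AFL}, which are limits of approximate solutions
to a sequence of Riemann--Hilbert problems. In each of these proofs
the main difficulty is to produce a curve that is complete and bounded.

We avoid this step by prescribing the two products
\[
   BC=\varphi,\qquad CD=e^{h}
\]
in \eqref{eq:entries}. Completeness then follows if $\varphi$ sends
all divergent paths to curves of infinite length, and the hyperbolic
Gauss maps are bounded if $1+|\varphi|<|e^h|$. Neither $\varphi$ nor
$h$ has to be bounded, so a gap series will do for $\varphi$, and $h$
is found by multiplying out $|\varphi|^2$ on the unit circle. In this
way we obtain a direct proof of the following result.

\begin{introtheorem}[{Mart\'\i{}n--Umehara--Yamada \cite{MUY}}]
For every open disk $U\subset\partial H^3$, there is a weakly complete
flat front $f\colon\D\to H^3$ such that both $G_+(\D)$ and $G_-(\D)$
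are contained in $U$.
\end{introtheorem}

The function theory that we use is classical, and we prove all that we
need. Starting from a function of infinite variation along divergent
paths, and passing to bounded functions by exponentiation, follows the
spirit of \cite{J}. Gap series were used by de Brito \cite{Br} to
construct complete minimal surfaces in a slab. Dividing by the
exponential of a harmonic majorant is the device of F.~and
R.~Nevanlinna (cf.\ \cite[Theorem 2.1]{D}). The contrast between
$\sum 1/k=\infty$ and $\sum 1/k^2<\infty$ also drives Nadirashvili's
inductive construction \cite{N} and its recent simplification by
M\o ller \cite{M}. Our contribution is the observation that, once the
gap series is placed in the product $BC$, a harmonic majorant is all
that is required of it.

\section{Proof of the theorem}

We use the model $H^3=\{aa^*\,;\,a\in\SL(2,\C)\}$, where $a^*$ is the
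conjugate transpose of $a$. From the theory of flat fronts we need
only the representation formula (\cite{GMM}, \cite[\S2]{KUY2}): if
$\L$ as in \eqref{eq:entries} is a holomorphic Legendrian immersion,
then $f:=\L\L^*$ is a flat front with hyperbolic Gauss maps
\begin{equation}\label{eq:G}
   G_+=A/C,\qquad G_-=B/D.
\end{equation}
The diagonal entries of $\L^{-1}d\L$ are $\mp(A\,dD-C\,dB)$, so the
Legendrian condition says that
\[
   \L^{-1}d\L=\pmt{0&\theta\\ \omega&0}
\]
for holomorphic $1$-forms $\omega$ and $\theta$. By definition, $f$ is
weakly complete when
\begin{equation}\label{eq:metric}
   ds^2_{\L}:=|\omega|^2+|\theta|^2=\|\L^{-1}d\L\|^2
\end{equation}
gives infinite length to every \emph{divergent path}, that is, to
every piecewise smooth $\gamma\colon[0,\infty)\to\D$ with
$|\gamma(t)|\to1$ as $t\to\infty$. Here
$\|(x_{ij})\|^2:=\sum|x_{ij}|^2$.

\medskip
We begin the construction by setting $n_k:=100^k$ and
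\begin{equation}\label{eq:series}
  \varphi(z):=\sum_{k\ge1}\frac{z^{n_k}}{k},\qquad
  \psi(z):=2\sum_{k\ge 2}\sum_{j=1}^{k-1}\frac{z^{n_k-n_j}}{jk}.
\end{equation}
In each series the terms with a given $k$ contribute at most $2|z|^k$
in modulus, so $\varphi$ and $\psi$ are holomorphic on $\D$. As
$\varphi'$ has at most countably many zeros, we can fix $c\in\C$ with
$|c|<1$ such that $\psi'+c$ vanishes at none of them. Define
holomorphic functions on $\D$ by
\begin{equation}\label{eq:huv}
   h:=\psi+cz+4,\qquad v:=\varphi-\int_0^z\varphi\,dh,\qquad u:=h-v,
\end{equation}
and put
\begin{equation}\label{eq:L}
   \L:=\pmt{(1+\varphi)e^{-v} & \varphi e^{-u}\\ e^{u} & e^{v}}.
\end{equation}
Then $\det\L=1$, and $\L$ is Legendrian because
\[
  A\,dD-C\,dB=(1+\varphi)\,dv-d\varphi+\varphi\,du
             =dv-d\varphi+\varphi\,dh=0.
\]
Since $BC=\varphi$ and $CD=e^h$, a zero of $d\L$ would be a common
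zero of $\varphi'$ and $h'=\psi'+c$. There is none, so $\L$ is an
immersion and $f=\L\L^*$ is a flat front.

\begin{proposition}\label{prop:bdd}
The hyperbolic Gauss maps of $f$ satisfy $|G_\pm|<1$ on $\D$.
\end{proposition}

\begin{proof}
Let $\varphi_N$ and $\psi_N$ be the polynomials formed by the terms
with $k\le N$ in \eqref{eq:series}. On the unit circle we have
$\bar z=1/z$, and hence
\[
   |\varphi_N|^2-\Re\psi_N=\sum_{k=1}^N\frac1{k^2}<2
   \qquad(|z|=1).
\]
The left-hand side is subharmonic on $\C$, so it is less than $2$ on
$\D$ by the maximum principle. Letting $N\to\infty$ gives
$\Re\psi\ge|\varphi|^2-2$, and therefore
\[
   \Re h\ge|\varphi|^2+1>|\varphi|,\qquad
   |e^h|>e^{|\varphi|}\ge1+|\varphi|
\]
on $\D$. By \eqref{eq:G} and \eqref{eq:L},
\begin{equation}\label{eq:Gours}
   G_+=(1+\varphi)e^{-h},\qquad G_-=\varphi e^{-h},
\end{equation}
and the assertion follows.
\end{proof}

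The gaps between the exponents $n_k$ are used in the next lemma.

\begin{lemma}\label{lem:gap}
Every divergent path $\gamma$ satisfies $\int_\gamma|d\varphi|=\infty$.
\end{lemma}

\begin{proof}
We have $z\varphi'=\sum_{k\ge1} b_kz^{n_k}$, where $b_k:=n_k/k$
satisfies $50\le b_{k+1}/b_k\le100$. Consider the annuli
\[
   R_k:=\left\{z\in\D\,;\,\tfrac14\le|z|^{n_k}\le\tfrac12\right\}.
\]
For $z\in R_k$ and $m\ge1$, the inequality $2^x\ge x^2$ $(x\ge4)$ gives
\[
   |z|^{n_{k+m}}\le2^{-100^m}\le100^{-2m}.
\]
Thus the annuli are pairwise disjoint, and on $R_k$ the $k$-th term
outweighs all the others:
\[
  |z\varphi'|\ge
  b_k\biggl(\frac14-\sum_{m\ge1}50^{-m}-\sum_{m\ge1}100^{-m}\biggr)
  =b_k\left(\frac14-\frac1{49}-\frac1{99}\right)>\frac{n_k}{5k}.
\]
For every sufficiently large $k$, the path $\gamma$ has a subarc
$\gamma_k$ in $R_k$ joining the two boundary circles. The values of
$\log|z|$ on these circles differ by $(\log2)/n_k$, so
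\[
  \int_{\gamma_k}|d\varphi|
  \ge\frac{n_k}{5k}\int_{\gamma_k}\frac{|dz|}{|z|}
  \ge\frac{\log2}{5k}.
\]
The sum of these lower bounds diverges.
\end{proof}

\begin{proposition}\label{prop:complete}
The front $f$ is weakly complete.
\end{proposition}

\begin{proof}
Suppose that a divergent path $\gamma$ has finite length $\ell$ with
respect to $ds^2_{\L}$. By \eqref{eq:metric}, we have
$\|d\L\|\le\|\L\|\,ds_{\L}$, and so
$\bigl|d\log\|\L\|\bigr|\le ds_{\L}$. Hence
$\|\L\|\le M:=e^{\ell}\|\L(\gamma(0))\|$ on $\gamma$. Since
$\varphi=BC$, the Cauchy--Schwarz inequality yields
\[
   |d\varphi|=|B\,dC+C\,dB|\le\|\L\|\,\|d\L\|\le M^2\,ds_{\L}
\]
along $\gamma$. Then $\int_\gamma|d\varphi|\le M^2\ell<\infty$,
contrary to Lemma \ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of the theorem]
Choose $a\in\SL(2,\C)$ whose M\"obius transformation $\mu$ maps the
unit disk into $U$. Because $(a\L)^{-1}d(a\L)=\L^{-1}d\L$, the map
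$a\L$ is a Legendrian immersion inducing the same metric as $\L$.
By Proposition \ref{prop:complete}, $(a\L)(a\L)^*$ is a weakly complete
flat front. Its hyperbolic Gauss maps are $\mu\circ G_\pm$ by
\eqref{eq:G}, and they take values in $U$ by Proposition
\ref{prop:bdd}.
\end{proof}

\begin{remark}
The front $f$ is an immersion on a dense open subset of $\D$. Indeed,
its first fundamental form is $|\omega+\bar\theta|^2$
(cf.\ \cite{KUY2}), which degenerates exactly where
$|\omega|=|\theta|$. If this equality held on a nonempty open set, it
would hold on $\D$ by real analyticity. A primitive of
$\sqrt2\,\omega$ would then be a local isometry from the complete
surface $(\D,ds^2_{\L})$ to $\C$, hence a covering, and hence a
biholomorphism. Liouville's theorem excludes this.
\end{remark}

\begin{remark}
Formula \eqref{eq:L} is what one obtains by substituting
\eqref{eq:Gours} into the representation of a Legendrian curve by its
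two hyperbolic Gauss maps, due to Kokubu, Umehara and Yamada
\cite{KUY1}. The choice of $BC$ is suggested by the identity
\[
   BC=\frac{G_-}{G_+-G_-},
\]
which shows that when $G_\pm$ are bounded, $BC$ is a \emph{quotient}
of bounded holomorphic functions. This is much weaker than being
bounded, and it holds for every power series with square-summable
coefficients. We do not claim that $f$ itself is bounded in $H^3$;
fronts with that additional property are provided by \cite{AFL}.
\end{remark}

\end{document}
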